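\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\ytableausetup{centertableaux,boxsize=1.1em}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\te}{\widetilde e}
\newcommand{\sch}{\mathbf s}

\title[A Kuga lemma for Speh modules]{On Ext-groups of Speh modules and a Kuga lemma for the graded Hecke algebra of type $A$}
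\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Zhou computed the Ext-groups between a Speh module and a $W$-type module of the graded Hecke algebra $\HH_n$ by showing that the differentials of a Koszul complex vanish. This article gives a short proof of their theorem. The quadratic Casimir element provides a homotopy on the complex which, when one module is Speh, is the adjoint of the differential up to sign. The differential then vanishes by positivity. The argument also applies to a Speh module paired with any unitary module of the same central character, and it recovers the Speh case of the Chan--Prasad conjecture.
\end{abstract}

\maketitle
\tableofcontents

\part{Preliminaries}

\section{Introduction}

\subsection{Background}
Lusztig's graded Hecke algebra $\HH_n$ \cite{Lu} is an algebraic model for representations of $p$-adic $\mathrm{GL}_n$ with Iwahori-fixed vectors. The following works on its Ext-groups are the closest to this article.
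\begin{itemize}
\item Orlik \cite{Or} treats pairs of generalized Steinberg representations.
\item Chan \cite{Ch} constructs a Koszul complex which computes $\Ext^i_{\HH_n}(X,Y)$ and whose terms depend only on the restrictions of $X$ and $Y$ to $S_n$.
\item Chen \cite{Che} treats pairs of one $K$-type modules in the sense of \cite{BM}. In type $A$ these are the unitary Speh modules. Here each summand in the formula for the differential is zero.
\item Chan and Zhou \cite{CZ} treat a Speh module paired with any $W$-type module. The summands no longer vanish, and the main work is to prove that they cancel.
\end{itemize}
Our purpose is to obtain this cancellation without evaluating the differential.

\subsection{Main results}
For a partition $\lambda$ of $n$ and $z\in\CC$, the irreducible $S_n$-representation $\pi_\lambda$ extends to an $\HH_n$-module $\tau_z^*(\lambda)$, called a \emph{$W$-type module} (Section \ref{s w type}). It is a \emph{Speh module} if $\lambda$ is a rectangle $(l^d)$, and a \emph{unitary Speh module} if in addition $z=(d-l)/2$. A module parabolically induced from unitary Speh modules is of \emph{Arthur type}.

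The theorem to be proved is \cite[Theorem 1.2]{CZ}, together with its explicit form in \cite[Section 5]{CZ}.

\begin{theorem}[Chan--Zhou]\label{thm main} (=Corollaries \ref{cor ext}+\ref{cor count})
Let $X=\tau_z^*(l^d)$ and $Y=\tau^*_{z'}(\mu)$ have the same central character.
\begin{enumerate}
\item For all $i$,
\begin{equation}\label{eq main}
\begin{aligned}
\Ext^i_{\HH_n}(X,Y)&\cong\Hom_{S_n}(X\otimes\Wedge^i\CC^n,Y),\\
\Ext^i_{\HH_n}(Y,X)&\cong\Hom_{S_n}(Y\otimes\Wedge^i\CC^n,X).
\end{aligned}
\end{equation}
\item Put $m=\min(l,d)$ and $k=|z-z'|$. The dimension of each of these spaces is the number of self-conjugate partitions of $i-km$ with at most $m$ rows. Equivalently, it is the coefficient of $q^i$ in
\begin{equation}\label{eq poincare}
q^{km}(1+q)(1+q^3)\cdots(1+q^{2m-1}).
\end{equation}
\end{enumerate}
\end{theorem}

The hypothesis on central characters is the one made in \cite[Section 6]{CZ}. When it fails, all the Ext-groups are zero.

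Part (1) is a case of a more general statement. The two notions of unitarity in it are recalled in Definition \ref{def unitary}.

\begin{theorem}\label{thm general intro} (=Theorem \ref{thm vanish})
Let $X$ be a unitary Speh module, and let $Y$ be unitary or $\bullet$-unitary. If the Casimir element acts on $X$ and $Y$ by the same scalar, then \eqref{eq main} holds for all $i$.
\end{theorem}

Chan and Prasad conjectured that two Arthur type modules with the same central character have a non-zero Ext-group \cite[Conjecture 5.1]{Qa}. We also recover the case proved in \cite[Theorem 1.3]{CZ}.

\begin{theorem}\label{thm arthur intro} (=Theorem \ref{thm arthur})
Let $X$ be a unitary Speh module, and let $Y$ be an Arthur type module with the same central character. Then \eqref{eq main} holds for all $i$, and the spaces in it are non-zero for some $i$.
\end{theorem}

We do not address the full conjecture, of which a proof is reported in the acknowledgment of \cite{CZ}, or the supplementary results \cite[Theorems 1.4 and 1.5]{CZ}.

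\subsection{Strategy for proving Theorems \ref{thm main} and \ref{thm general intro}}
The proof of Theorem \ref{thm main}(1) in \cite{CZ} first classifies the shapes $\mu$ and decomposes each term of the Koszul complex by the Littlewood--Richardson rule. It then rewrites the differential through Jucys--Murphy elements and evaluates it, component by component, on a Gelfand--Tsetlin basis. Our proof of (1) uses none of these steps.

The differential $\partial$ is built from exterior multiplication and the \emph{difference} of the actions on $Y$ and $X$. We pair it with an operator $\delta$ built from contraction and the \emph{sum} of the two actions. The key point is that both operators can be written either with the commuting generators $e_j$ of $\HH_n$ or with their equivariant versions $\te_j$. The first expression shows at once that $\partial\delta+\delta\partial$ is the difference of the two Casimir eigenvalues, which is zero. The second shows that $\delta=\pm\partial^*$, since the $\te_j$ kill a unitary Speh module. Hence $\partial=0$.

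The model for this argument is Kuga's lemma in relative Lie algebra cohomology \cite[Chapter II, \S\S2--3]{BW}. That $\partial$ has two expressions is due to Chan \cite[Section 3.3]{Ch}; what we add is the operator $\delta$ and its two expressions. The resulting identity is a relative of the formula for the square of the Dirac operator in \cite{BCT}, which is combined with positivity in a similar way in \cite[Section 2]{BC1}. We need neither that formula nor the commutators of the $\te_j$.

For (2) we start, as in \cite{CZ}, from a formula of Hayashi \cite{Ha}. We evaluate it by passing to Schur polynomials in $m$ variables, where one factorization replaces the enumeration of Littlewood--Richardson tableaux. This step was suggested by the Berele--Regev factorization of hook Schur functions \cite{BR}, and is proved directly.

\subsection{Organization}
Sections \ref{s hecke} and \ref{s sym} state the standard facts we use, and Section \ref{s w type} contains two lemmas on $W$-type modules. Section \ref{s hom} computes the Hom spaces. Section \ref{s vanish}, which is independent of Section \ref{s hom}, proves that the differentials vanish. Section \ref{s arthur} treats Arthur type modules.

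\section{Preliminaries on graded Hecke algebras}\label{s hecke}

All modules are finite-dimensional, and an inner product is a positive definite Hermitian form.

\subsection{The algebra}
Write $s_{a,b}\in S_n$ for the transposition of $a$ and $b$, and put $s_i=s_{i,i+1}$. The algebra $\HH_n$ is generated by $\CC[S_n]$ and commuting elements $e_1,\dots,e_n$, subject to
\[
s_ie_i-e_{i+1}s_i=-1,\qquad s_ie_j=e_js_i\quad(j\ne i,i+1).
\]
Its center consists of the symmetric polynomials in the $e_j$ \cite[Proposition 4.5]{Lu}. So a central character is a multiset of $n$ complex numbers, and the \emph{Casimir element} $\Omega=e_1^2+\dots+e_n^2$ is central. All Ext-groups between modules with distinct central characters are zero \cite[Section 2.3]{Ch}.

Set
\begin{equation}\label{eq tilde}
\te_j=e_j+\frac12\sum_{b>j}s_{j,b}-\frac12\sum_{a<j}s_{a,j}.
\end{equation}
A check on the generators $s_i$ (or \cite[Proposition 2.10]{BCT}) gives
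\begin{equation}\label{eq equivariant}
w\,\te_j\,w^{-1}=\te_{w(j)}\qquad(w\in S_n).
\end{equation}

\begin{definition}\label{def unitary} (cf. \cite{BCT,BC2})
An $\HH_n$-module is \emph{unitary} (resp. \emph{$\bullet$-unitary}) if it has an $S_n$-invariant inner product for which every $\te_j$ is skew-adjoint (resp. self-adjoint).
\end{definition}

\subsection{The Koszul complex}\label{ss koszul}
Let $v_1,\dots,v_n$ be the standard basis of $\CC^n$, and give $\Wedge\CC^n$ its standard inner product. Let $\varepsilon_j$ be left exterior multiplication by $v_j$. Its adjoint is the contraction $\iota_j$, and
\begin{equation}\label{eq clifford}
\varepsilon_j\iota_j+\iota_j\varepsilon_j=1,\qquad \varepsilon_j\iota_{j'}+\iota_{j'}\varepsilon_j=0\quad(j\neq j').
\end{equation}
For $\HH_n$-modules $M$ and $N$, put
\[
K=\Hom_\CC(M,N)\otimes\Wedge\CC^n .
\]
For $h\in\HH_n$, let $h^N$ and $h^M$ act on the first factor by $\varphi\mapsto h\circ\varphi$ and $\varphi\mapsto\varphi\circ h$. For $w\in S_n$, let $w^\wedge$ be the action of $w$ on the second factor. Operators acting through different ones of $N$, $M$ and $\Wedge\CC^n$ commute.

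The group $S_n$ acts on $K$ by $w^N(w^{-1})^Mw^\wedge$. Let $C=\bigoplus_iC^i$ be the space of invariants, graded by exterior degree. Identifying $\CC^n$ with its dual through the basis $v_j$, we have
\[
C^i=\Hom_{S_n}(M\otimes\Wedge^i\CC^n,N).
\]

\begin{proposition}\label{prop koszul} \cite[Proposition 3.7]{Ch}
For any $\HH_n$-modules $M$ and $N$, the group $\Ext^i_{\HH_n}(M,N)$ is isomorphic to the $i$-th cohomology of $C$ with the differential
\[
\partial=\sum_{j=1}^n(\te_j^{\,N}-\te_j^{\,M})\,\varepsilon_j .
\]
\end{proposition}

\section{Preliminaries on symmetric groups}\label{s sym}

The box in row $r$ and column $c$ of a Young diagram has \emph{content} $c-r$ and \emph{$z$-content} $z+c-r$. The boxes of a given content form a \emph{diagonal}. The \emph{$r$-th diagonal hook} consists of the box $(r,r)$ and the boxes directly to its right or directly below it. We write $\theta^t$ for the transpose of a (skew) diagram $\theta$, and $\sch_\theta$ for its Schur function, the generating function of semistandard tableaux of shape $\theta$.

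We use the following classical facts; see \cite{OV} for the first and \cite[I.3, I.5, I.7]{Ma} for the others.
\begin{enumerate}
\item[(S1)] The Jucys--Murphy elements $L_j=\sum_{a<j}s_{a,j}$ have a joint eigenbasis in $\pi_\lambda$ indexed by the standard tableaux of shape $\lambda$. The eigenvalue of $L_j$ is the content of the box containing $j$.
\item[(S2)] The restriction of $\pi_\lambda$ to $S_{n-i}\times S_i$ is $\bigoplus_\nu\pi_\nu\boxtimes\pi_{\lambda/\nu}$, where $\nu\subseteq\lambda$ has $n-i$ boxes and $\pi_{\lambda/\nu}$ has Frobenius characteristic $\sch_{\lambda/\nu}$. Tensoring with the sign character transposes the shape.
\item[(S3)] Rotating $\theta$ by $180^\circ$ does not change $\sch_\theta$ (reverse the order of the variables).
\item[(S4)] For a partition $\gamma$, the polynomial $\sch_\gamma(x_1,\dots,x_d)$ is zero if $\gamma$ has more than $d$ rows. The remaining ones are linearly independent and satisfy $(x_1\cdots x_d)^k\sch_\gamma=\sch_{(k^d)+\gamma}$, where partitions are added row by row.
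\end{enumerate}
Since characters of $S_n$ are real, any two $S_n$-representations satisfy
\begin{equation}\label{eq symmetric}
\dim\Hom_{S_n}(X\otimes\Wedge^i\CC^n,Y)=\dim\Hom_{S_n}(Y\otimes\Wedge^i\CC^n,X).
\end{equation}

\part{Ext-groups with a Speh module}

\section{$W$-type modules}\label{s w type}

The module $\tau_z^*(\lambda)$ is $\pi_\lambda$ with $e_j$ acting as $z+L_j$. By (S1), its central character is the multiset of $z$-contents of $\lambda$.

\begin{lemma}\label{lem w type} (cf. \cite{BM,BC2})
If $z$ is real, then $\tau_z^*(\lambda)$ is $\bullet$-unitary. On a unitary Speh module, every $\te_j$ acts by zero.
\end{lemma}

\begin{proof}
By \eqref{eq tilde}, $\te_j$ acts on $\tau_z^*(\lambda)$ as $z+\frac12\sum_{a\neq j}s_{a,j}$. Transpositions are self-adjoint for any invariant inner product, which gives the first claim. In a standard tableau of shape $(l^d)$, the entry $n$ lies in the unique corner, of content $l-d$. So $\te_n=z+\frac12L_n$ acts by zero when $z=(d-l)/2$, and then so does every $\te_j$ by \eqref{eq equivariant}.
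\end{proof}

The next lemma is needed only for the explicit dimensions.

\begin{lemma}\label{lem shape} (cf. \cite[Section 4]{CZ})
Let $l\geq d$, and suppose that $\tau_z^*(l^d)$ and $\tau_{z'}^*(\mu)$ have the same central character. Then $k=z'-z$ lies in $\{0,\dots,l-d\}$, and $\mu=((l-k)^d,d^k)$.
\end{lemma}

\begin{proof}
The hypothesis says that, for every $c$, the diagonal of content $c$ in $\mu$ is as long as the diagonal of content $c+k$ in $(l^d)$. In any Young diagram the diagonal of content $0$ has maximal length, and the longest diagonals of $(l^d)$ have contents $0,\dots,l-d$. This gives the range of $k$. A Young diagram is determined by the lengths of its diagonals, so $k$ determines $\mu$. Finally, $((l-k)^d,d^k)$ has the required contents: for $1\le r\le d$ its $r$-th diagonal hook has contents $r-d-k,\dots,l-r-k$, while that of $(l^d)$ has contents $r-d,\dots,l-r$.
\end{proof}

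\section{Dimensions of the Hom spaces}\label{s hom}

\begin{proposition}\label{prop count}
Let $0\leq k\leq l-d$, $\lambda=(l^d)$ and $\mu=((l-k)^d,d^k)$. Then $\dim\Hom_{S_n}(\pi_\lambda\otimes\Wedge^i\CC^n,\pi_\mu)$ is the number of self-conjugate partitions of $i-kd$ with at most $d$ rows.
\end{proposition}

\begin{proof}
The representation $\Wedge^i\CC^n$ is induced from the character $\mathrm{triv}\boxtimes\mathrm{sgn}$ of $S_{n-i}\times S_i$. By Frobenius reciprocity and (S2), the dimension is (cf. \cite{Ha})
\begin{equation}\label{eq hayashi}
\sum_\nu\big\langle \sch_{\lambda/\nu},\,\sch_{(\mu/\nu)^t}\big\rangle .
\end{equation}
Here the Schur functions of partitions are orthonormal, and $\nu$ runs over the partitions of $n-i$ inside the rectangle $\rho=\lambda\cap\mu=((l-k)^d)$. Let $\gamma$ be the rotation of $\rho/\nu$ by $180^\circ$. Then $\gamma$ runs over the partitions of $i-kd$ inside $\rho$.

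The rotation of $\lambda/\nu$ is the partition $(k^d)+\gamma$, which has at most $d$ rows. By (S3) and (S4), the $\nu$-term of \eqref{eq hayashi} is therefore the coefficient of $\sch_{(k^d)+\gamma}$ in $\sch_{(\mu/\nu)^t}(x_1,\dots,x_d)$.

The rotation of $(\mu/\nu)^t$ consists of $\gamma^t$, starting in row $1$, and a block of $k$ columns immediately to its left. The block occupies rows $a+1,\dots,a+d$, where $a=l-k-d\geq0$. In a semistandard filling by $1,\dots,d$, the entries of the block in row $r$ must equal $r-a$. This puts no condition on the filling of $\gamma^t$, whose entries in row $r$ are always at least $r$. Hence
\[
\sch_{(\mu/\nu)^t}(x_1,\dots,x_d)=(x_1\cdots x_d)^k\,\sch_{\gamma^t}(x_1,\dots,x_d).
\]
By (S4), the $\nu$-term is $1$ if $\gamma=\gamma^t$ and $0$ otherwise. As $l-k\geq d$, a self-conjugate partition lies inside $\rho$ exactly when it has at most $d$ rows.
\end{proof}

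\begin{corollary}\label{cor count}
In the setting of Theorem \ref{thm main}, both Hom spaces in \eqref{eq main} have the dimension stated in Theorem \ref{thm main}(2).
\end{corollary}

\begin{proof}
By \eqref{eq symmetric}, it is enough to consider the first space. Transposing both diagrams and negating $z$ and $z'$ preserves the hypothesis and the numbers $k$ and $m$. It also preserves the Hom space, since both representations are tensored with the sign character. So we may assume $l\geq d$ and apply Lemma \ref{lem shape} and Proposition \ref{prop count}. To obtain \eqref{eq poincare}, note that taking the lengths of the diagonal hooks is a bijection from self-conjugate partitions with at most $m$ rows to subsets of $\{1,3,\dots,2m-1\}$.
\end{proof}

\begin{example}
Take $l=7$, $d=3$ and $k=2$. For $\gamma=(3,2,1)$, the rotation of $(\mu/\nu)^t$, with its forced entries, is
\[
\begin{ytableau}
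\none&\none&{}&{}&{}\\
\none&\none&{}&{}\\
1&1&{}\\
2&2\\
3&3
\end{ytableau}
\]
and it contributes to degree $12$. The polynomial \eqref{eq poincare} has exponents $6,7,9,10,11,12,14,15$, in agreement with the example in \cite[Section 5]{CZ}.
\end{example}

\begin{remark}
Let $V$ be the reflection representation, so that $\Wedge^i\CC^n\cong\Wedge^iV\oplus\Wedge^{i-1}V$. Replacing $\CC^n$ by $V$ in the Hom spaces removes the factor $1+q$ from \eqref{eq poincare}. One then counts only the $\gamma$ with no diagonal hook of length $1$, that is, with no corner on the main diagonal. This is the companion formula in \cite[Section 5]{CZ}.
\end{remark}

\section{Vanishing of the differentials}\label{s vanish}

\subsection{A Kuga lemma}
Let $M$ and $N$ be any $\HH_n$-modules, and keep the notation of Section \ref{ss koszul}. Consider the two operators on $K$
\begin{equation}\label{eq operators}
\partial=\sum_j(\te_j^{\,N}-\te_j^{\,M})\,\varepsilon_j,\qquad
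\delta=\sum_j(\te_j^{\,N}+\te_j^{\,M})\,\iota_j .
\end{equation}
By \eqref{eq equivariant} they commute with $S_n$, so they preserve $C$.

\begin{lemma}\label{lem kuga}
On $C$ we have $\partial\delta+\delta\partial=\Omega^N-\Omega^M$.
\end{lemma}

\begin{proof}
Define $\partial_0$ and $\delta_0$ as in \eqref{eq operators}, with $e_j$ in place of $\te_j$. The $2n$ operators $e_j^N,e_j^M$ commute, so \eqref{eq clifford} gives, on all of $K$,
\[
\partial_0\delta_0+\delta_0\partial_0=\sum_j(e_j^N-e_j^M)(e_j^N+e_j^M)=\Omega^N-\Omega^M .
\]
Since $\partial$ and $\delta$ preserve $C$, it suffices to show that they agree with $\partial_0$ and $\delta_0$ on $C$. By \eqref{eq tilde},
\[
\partial-\partial_0=\frac12\sum_{a<b}(s_{a,b}^N-s_{a,b}^M)(\varepsilon_a-\varepsilon_b),\qquad
\delta-\delta_0=\frac12\sum_{a<b}(s_{a,b}^N+s_{a,b}^M)(\iota_a-\iota_b).
\]
Fix $a<b$, and write $s=s_{a,b}$, $\alpha=v_a-v_b$, $\varepsilon=\varepsilon_a-\varepsilon_b$ and $\iota=\iota_a-\iota_b$. We have
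\[
\Wedge\CC^n=\Wedge(\alpha^\perp)\ \oplus\ \alpha\wedge\Wedge(\alpha^\perp).
\]
On the first summand $s^\wedge=1$ and $\iota=0$, while on the second $s^\wedge=-1$ and $\varepsilon=0$. Thus $\varepsilon s^\wedge=\varepsilon$ and $\iota s^\wedge=-\iota$. An element $f\in C$ satisfies $s^Nf=s^Ms^\wedge f$ by invariance, and so
\[
s^N\varepsilon f=s^M\varepsilon s^\wedge f=s^M\varepsilon f,\qquad
s^N\iota f=s^M\iota s^\wedge f=-s^M\iota f .
\]
Hence every summand of $\partial-\partial_0$ and of $\delta-\delta_0$ kills $f$.
\end{proof}

\subsection{Positivity}

\begin{theorem}\label{thm vanish}
Let $X$ be a unitary Speh module, and let $Y$ be unitary or $\bullet$-unitary. If $\Omega$ acts on $X$ and $Y$ by the same scalar, then \eqref{eq main} holds for all $i$.
\end{theorem}

\begin{proof}
Let $(M,N)$ be $(X,Y)$ or $(Y,X)$. Choose any inner product on $X$, and one on $Y$ as in Definition \ref{def unitary}. Give $\Hom_\CC(M,N)$ the inner product $\operatorname{tr}(\psi^*\varphi)$, and $K$ the tensor product inner product.

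By Lemma \ref{lem w type}, $\te_j^{\,X}=0$. So $\partial=\pm\sum_j\te_j^{\,Y}\varepsilon_j$ and $\delta=\sum_j\te_j^{\,Y}\iota_j$. The operators $\te_j^{\,Y}$ are all self-adjoint or all skew-adjoint, and $\varepsilon_j^*=\iota_j$. Therefore $\delta=\pm\partial^*$ on $K$. For $f\in C$, Lemma \ref{lem kuga} gives
\[
0=\langle(\partial\delta+\delta\partial)f,f\rangle=\pm\big(\|\partial^*f\|^2+\|\partial f\|^2\big).
\]
Thus $\partial=0$ on $C$, and Proposition \ref{prop koszul} finishes the proof.
\end{proof}

\begin{corollary}\label{cor ext}
If $X=\tau_z^*(l^d)$ and $Y=\tau_{z'}^*(\mu)$ have the same central character, then \eqref{eq main} holds for all $i$.
\end{corollary}

\begin{proof}
For $c\in\CC$, the assignment $e_j\mapsto e_j+c$ defines an automorphism of $\HH_n$ fixing $S_n$. Twisting both modules by it, we may assume that $z=(d-l)/2$. Then $z'$ is real, because it is one of the $z$-contents of $(l^d)$. So $Y$ is $\bullet$-unitary by Lemma \ref{lem w type}, and Theorem \ref{thm vanish} applies.
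\end{proof}

With Corollary \ref{cor count}, this completes the proof of Theorem \ref{thm main}.

\begin{remark}
In \cite[Section 4]{CZ}, the term $W$-type is also used for any module $Y$ that is irreducible over $S_n$. Corollary \ref{cor ext} holds for this larger class too. Indeed, after the twist all weights of $Y$ are real. Fix an $S_n$-invariant inner product on $Y$. Replacing each $e_j$ by its adjoint preserves the defining relations, and gives an irreducible module with the same generalized weight multiplicities. These multiplicities determine an irreducible $\HH_n$-module \cite[Theorem 5.3.1]{Kl}, so the two modules are isomorphic. An isomorphism commutes with $S_n$ and is therefore a scalar. Hence $e_j^*=e_j$, and $Y$ is $\bullet$-unitary.
\end{remark}

\section{Non-vanishing for Arthur type modules}\label{s arthur}

Let $X_1,\dots,X_r$ be unitary Speh modules, where $X_p$ has shape $\lambda^{(p)}\vdash n_p$ and $n_1+\dots+n_r=n$. Put $U=X_1\boxtimes\dots\boxtimes X_r$ and $S=S_{n_1}\times\dots\times S_{n_r}$. The corresponding Arthur type module is
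\[
Y=\HH_n\otimes_{\HH_{n_1}\otimes\dots\otimes\HH_{n_r}}U=\bigoplus_{w\in S_n/S}w\otimes U .
\]
Its restriction to $S_n$ is $\operatorname{Ind}_S^{S_n}U$, and its central character is the multiset union of those of the $X_p$. The following fact is well known (see \cite[Section 3.3]{BC1}), and has a short direct proof.

\begin{lemma}\label{lem arthur unitary}
The module $Y$ is unitary.
\end{lemma}

\begin{proof}
An $S$-invariant inner product on $U$ induces an $S_n$-invariant one on $Y$ with the summands $w\otimes U$ orthogonal. Let $\beta(a)\in\{1,\dots,r\}$ be the index of the block of $S$ containing $a$. Let $\sigma_{a,j}$ act on $w\otimes U$ by the scalar $\sign\big(\beta(w^{-1}a)-\beta(w^{-1}j)\big)$, where $\sign(0)=0$. Then
\[
\te_j=\frac12\sum_{a\neq j}s_{a,j}\,\sigma_{a,j}\quad\text{on }Y.
\]
On $1\otimes U$ this follows from \eqref{eq tilde}, because the terms belonging to the block of $j$ add up to zero by Lemma \ref{lem w type}. It follows on the other summands by \eqref{eq equivariant}. The operators $s_{a,j}$ and $\sigma_{a,j}$ are self-adjoint and anticommute, so their product is skew-adjoint.
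\end{proof}

\begin{theorem}\label{thm arthur}
Let $X=\tau_z^*(\lambda)$ be a unitary Speh module with the same central character as $Y$. Then \eqref{eq main} holds for all $i$, and the spaces in it are non-zero for some $i$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm vanish} and Lemma \ref{lem arthur unitary}. By \eqref{eq symmetric}, it remains to show that $\Hom_{S_n}(Y\otimes\Wedge\CC^n,X)\neq0$. This statement does not depend on the order of the $X_p$. We group the diagonal hooks of $\lambda$, an idea taken from \cite[Section 10]{CZ}.

For a unitary Speh module, the lengths of the diagonal hooks form an arithmetic progression with difference $2$. A hook of length $h$ contributes the set $\{\frac{1-h}2,\frac{3-h}2,\dots,\frac{h-1}2\}$ to the central character. The indicator functions of these sets are linearly independent, so the progression of $\lambda$ is the disjoint union of the progressions of the $\lambda^{(p)}$. After renumbering, $\lambda^{(1)}$ accounts for a run of outermost diagonal hooks of $\lambda$, then $\lambda^{(2)}$ for the next run, and so on.

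The $p$-th run is a translate, along the main diagonal, of a Young diagram $\mu^{(p)}$. By construction, $\tau_z^*(\mu^{(p)})$ has the same central character as $X_p$. Repeated use of (S2) shows that $\pi_\lambda|_S$ contains $\pi_{\mu^{(1)}}\boxtimes\dots\boxtimes\pi_{\mu^{(r)}}$. By Frobenius reciprocity,
\[
\Hom_{S_n}(Y\otimes\Wedge\CC^n,X)\cong\Hom_S(U\otimes\Wedge\CC^n,\pi_\lambda)
\supseteq\bigotimes_{p=1}^r\Hom_{S_{n_p}}\big(\pi_{\lambda^{(p)}}\otimes\Wedge\CC^{n_p},\pi_{\mu^{(p)}}\big).
\]
Each factor on the right is non-zero by Corollary \ref{cor count}.
\end{proof}

\end{document}
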